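# Logarithmic decay of eigenfunction periods from Green's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wyman proved that on a compact nonpositively curved surface, integrals of Laplace eigenfunctions over a curve are $O((\log\lambda)^{-1/2})$ when the curvature of the curve avoids that of the tangent horocycles. We give a short, elementary proof of his theorem in its full spectral-window form. We apply Green's formula to one explicit test function and estimate its $L^2$ norm. No wave kernel, microlocal analysis or universal cover is used. The proof also removes the horocycle condition, except at points where the curve has zero curvature and the surface is flat along the entire normal geodesic.

## 1. Introduction

Let $(M,g)$ be a smooth compact surface without boundary, with Gaussian curvature $K\le0$. Let $(e_j)$ be an orthonormal basis of $L^2(M)$ with $-\Delta e_j=\lambda_j^2e_j$. Let $b\in C_c^\infty(\mathbb R)$, and let $\gamma$ be a smooth unit-speed curve defined on an interval containing $\operatorname{supp}b$. Extending $\gamma$ slightly, we may take this interval to be open. We write $\kappa_\gamma\ge 0$ for the geodesic curvature, $\nu$ for a unit normal along $\gamma$, and $\|\cdot\|$ for the norm of $L^2(M)$. Put
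$$P(u)=\int b(s)\,u(\gamma(s))\,ds .$$

For a unit vector $v$, consider the Jacobi equation $y''+Ky=0$ along the geodesic with initial velocity $v$. The horocycle curvature $\mathbf k(v)$ is $y'(0)$, where $y$ is the solution with $y(0)=1$ that is bounded on $(-\infty,0]$.

**Theorem W** (Wyman [11, Theorem 1.3]). *If $\kappa_\gamma(s)\ne\mathbf k(\nu(s))$ and $\kappa_\gamma(s)\ne\mathbf k(-\nu(s))$ for all $s\in\operatorname{supp}b$, then*
$$\sum_{\lambda_j\in[\lambda,\,\lambda+1/\log\lambda]}|P(e_j)|^2=O(1/\log\lambda).\tag{1}$$

### Previous results and proofs

The bound $P(e_j)=O(1)$ goes back to Good [6] and Hejhal [7] for closed geodesics on hyperbolic surfaces, and to Zelditch [14] in general. For geodesics in negative curvature, Chen and Sogge [5] improved it to $o(1)$, and Sogge, Xi and Zhang [9] to $O((\log\lambda_j)^{-1/2})$. I know of two routes to Theorem W.

* Wyman [11] follows [9]. He lifts the wave kernel to the universal cover and uses the Hadamard parametrix up to time $c\log\lambda$. Short, medium and long times are treated separately. Long times require a uniform two-dimensional stationary phase argument, based on comparing large circles with horocycles. The extensions by Wyman [12] and Wyman–Xi [13], which use signed curvature, add pseudodifferential cutoffs to this scheme.
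* Canzani and Galkowski [4, Theorem 6] obtain it from their theory of geodesic beams [3]. This uses Egorov's theorem up to logarithmic times and the construction of non-self-looping covers by tubes. They also treat every curve on a surface with Anosov geodesic flow [4, Theorem 3.A].

### What is new

We give a simpler proof, which yields a stronger statement.

**Theorem 1.** *Suppose that for each $s\in\operatorname{supp}b$, either $\kappa_\gamma(s)\neq0$, or $K$ does not vanish identically on the complete geodesic normal to $\gamma$ at $\gamma(s)$. Then there is $C$ such that, for all large $\lambda$ and all $u\in C^\infty(M)$,*
$$|P(u)|\le C\left(\frac{\|u\|}{\sqrt{\log\lambda}}+\frac{\sqrt{\log\lambda}}{\lambda}\,\|(\Delta+\lambda^2)u\|\right).\tag{2}$$

*Theorem 1 implies Theorem W.* If $K\equiv0$ on the normal geodesic at $\gamma(s)$, then $y\equiv1$ solves the Jacobi equation there. So $\mathbf k(\pm\nu(s))=0$, and Wyman's hypothesis gives $\kappa_\gamma(s)\ne0$. Thus Theorem 1 applies.

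Let $S$ be the sum in (1), and let $u=\sum\overline{P(e_j)}\,e_j$, summed over the same $j$. Then $P(u)=\|u\|^2=S$ and $\|(\Delta+\lambda^2)u\|\le3\lambda\|u\|/\log\lambda$. Hence (2) gives $S\le 4C\sqrt{S/\log\lambda}$, which is (1). ∎

This is the only use of $\mathbf k$ in the paper. The proof of Theorem 1 needs no parametrix, no propagator and no two-dimensional stationary phase. Beyond basic Riemannian geometry and Gronwall's inequality, its only input is van der Corput's lemma [10, Ch. VIII, §1.2]: if $\phi$ is smooth and real with $|\phi''|\ge\eta>0$ on a compact interval, and $h$ is smooth, then on that interval
$$\Big|\int e^{i\lambda\phi}h\Big|\le C(\lambda\eta)^{-1/2}\Big(\sup|h|+\int|h'|\Big),\tag{3}$$
with $C$ absolute.

Theorem 1 covers every curve of nonvanishing curvature on every nonpositively curved surface. To my knowledge this is new in that generality. The hypothesis cannot simply be dropped: take $\gamma(s)=(s,0)$ and $u=e^{inx_2}$ on a flat torus. Some of the excluded cases, for geodesics, are covered by [9] and [4, Theorem 3.B].

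### The idea, and credit

We launch a wave of length $T=c\log\lambda$ from $\gamma$, on a side where the normal geodesics spread out. Green's formula reduces (2) to showing that this wave, once wrapped around $M$, has squared norm $O(T)$. Two sheets of the wave are nearly orthogonal unless their fronts osculate. Along a family of osculating sheets, the amplitudes decay geometrically.

Several ingredients have precedents. The wave is the first term of classical geometric optics. Absorbing exponential losses by taking $T=c\log\lambda$ is Bérard's idea [2]. Decomposing a propagated wave into sheets, and separating them by the backward flow, is familiar from Anantharaman–Nonnenmacher [1] and Ingremeau [8]. Wyman [11] obtains nondegenerate phases by comparing curvatures. Canzani and Galkowski [4] use expansion to control returns to $\gamma$ in the Anosov case, and (2) has the form of their estimates.

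**Conventions.** Throughout, $T\ge1$ and $\lambda\ge1$. Positive constants $C,c$ may change from line to line, and never depend on $T$, $\lambda$ or $u$. Since $T\ge1$, constant factors and powers of $T$ can be absorbed into $e^{CT}$.

## 2. The normal strip

Put $\Phi(s,r)=\exp_{\gamma(s)}(r\nu(s))$. As usual for Fermi coordinates, $\Phi^*g=dr^2+J^2ds^2$, where
$$J_{rr}+(K\circ\Phi)J=0,\qquad J(s,0)=1,\qquad J_r(s,0)=\langle D_s\nu,\gamma'\rangle=\pm\kappa_\gamma(s).$$

**Choice of side.** Fix $s_0\in\operatorname{supp}b$. If $\kappa_\gamma(s_0)\ne0$, choose the sign of $\nu$ so that $J_r(s_0,0)>0$. Otherwise, use the hypothesis to choose it so that $K(\Phi(s_0,r))<0$ for some $r>0$.

Since $K\le0$, the function $J$ is convex in $r$ as long as it is positive. In both cases, therefore, $J(s_0,r)\ge1$ for $r\ge0$, and $J_r(s_0,r_1)>0$ for some $r_1>0$. By continuity, there are a short open interval $I\ni s_0$ and $0<\varepsilon<1/2$ such that $J\ge1/2$ on $I\times(-\varepsilon,r_1]$ and $J_r(s,r_1)\ge c$ on $I$. Convexity then gives a constant $0<c_0\le1$ with
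$$J(s,r)\ge c_0(1+r)\qquad\text{on }\Omega:=I\times(-\varepsilon,\infty).\tag{4}$$
Shrinking $I$ and $\varepsilon$, the inverse function theorem also gives
$$|s-s'|+|r-r'|\le C\operatorname{dist}\big(\Phi(s,r),\Phi(s',r')\big)\qquad(s,s'\in I,\ \ |r|,|r'|<\varepsilon).\tag{5}$$

By a partition of unity, it suffices to prove (2) for real $b\in C_c^\infty(I)$. Set $\Omega_T=\operatorname{supp}b\times[0,T]$. Give $\Omega$ the metric $\Phi^*g$, so that $\Phi:\Omega\to M$ is a local isometry. On $\Omega$ we have
$$dV=J\,ds\,dr,\qquad|\nabla r|=1,\qquad\Delta r=m:=J_r/J.$$
Here $m$ is the curvature of the front $\{r=\text{const}\}$.

For $|r|\le T+1$, the time-$r$ geodesic flow on the compact manifold $SM$ is a composition of $O(T)$ flows of time at most $1$. By the chain rule, its derivatives of any fixed order are at most $e^{CT}$. On $\Omega\cap\{r\le T+1\}$, the same bounds follow for $\Phi$ and, using (4), for $J=|\partial_s\Phi|$ and $J^{-1/2}$.

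**Sheets.** Since $J$ is bounded below, we can fix $0<\delta<\min(1,\operatorname{inj}M)$ so that all geodesics of length $\delta$ starting in $\operatorname{supp}b\times[0,\infty)$ stay in $\Omega$. Local isometries commute with exponential maps, so
$$\Phi:B(p,\delta)\to B(\Phi(p),\delta)\ \text{ is a diffeomorphism for every }p\in\Omega_T.\tag{6}$$

Cover $M$ by the interiors of finitely many closed coordinate squares $D$ of diameter less than $\delta$. If $p\in\Omega_T$ and $\Phi(p)\in D$, the inverse of (6) restricts to a map $\sigma:D\to\Omega$. We call this a *sheet* over $D$. Because $(d\Phi)^{-1}$ is bounded, the chain rule gives $\|\sigma\|_{C^3}\le e^{CT}$.

Since $D$ is connected, two sheets that agree at one point agree everywhere. Distinct sheets over $D$ therefore have disjoint images. These images have the same area as $D$, and lie in $\{r\le T+1\}$, which has area at most $e^{CT}$. So *there are at most $e^{CT}$ sheets*.

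For a bounded measurable function $F$ supported in $\Omega_T$, define $\Phi_*F(x)=\sum_{\Phi(p)=x}F(p)$. Then
$$\int_Mu\,\Phi_*F\,dV=\int_\Omega(u\circ\Phi)F\,dV,\qquad\sup|\Phi_*F|\le e^{CT}\sup|F|.\tag{7}$$

## 3. Green's formula

Let $a(s,r)=b(s)J(s,r)^{-1/2}$, so that $2a_r+ma=0$. For a function $f$ on $[0,T]$, extended by zero, put
$$W_f=\Phi_*\big(e^{i\lambda r}a\,f(r)\big).$$
The following estimate is proved in Section 4.

**Proposition 2.** *If $f\in C_c^\infty((0,T))$ is real and $|f|,|f'|\le1$, then*
$$\|W_f\|^2\le CT+e^{CT}\lambda^{-1/2}.$$

*Proof of Theorem 1.* Fix a smooth real function $\chi$ on $[0,\infty)$, equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,\infty)$. On $\{r\ge0\}$, define the test function
$$v=a\,\chi(r/T)\sin\lambda r .$$
For any smooth $F$,
$$(\Delta+\lambda^2)(F\sin\lambda r)=\lambda(2F_r+mF)\cos\lambda r+(\Delta F)\sin\lambda r .$$
Since $2a_r+ma=0$, this gives
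$$(\Delta+\lambda^2)v=\frac{2\lambda}{T}\,a\,\chi'(r/T)\cos\lambda r+E,$$
where $E$ is supported in $\Omega_T$ and $|E|\le e^{CT}$.

On the boundary $r=0$ we have $v=0$ and $v_r=\lambda b$. Green's formula, with $\tilde u=u\circ\Phi$, gives
$$\lambda P(u)=\int_{\{r\ge0\}}\Big(v\,(\Delta+\lambda^2)\tilde u-\tilde u\,(\Delta+\lambda^2)v\Big)dV .$$
Move this integral to $M$ by (7). The function $v$ becomes $\operatorname{Im}W_{\chi(\cdot/T)}$, and $a\chi'(r/T)\cos\lambda r$ becomes $\operatorname{Re}W_{\chi'(\cdot/T)}$. By Cauchy–Schwarz,
$$|P(u)|\le\frac1\lambda\|W_{\chi(\cdot/T)}\|\,\|(\Delta+\lambda^2)u\|+\frac2T\|W_{\chi'(\cdot/T)}\|\,\|u\|+\frac{e^{CT}}{\lambda}\|u\|.\tag{8}$$

Take $T=c\log\lambda$, with $c$ so small that $e^{CT}\le\lambda^{1/2}$ both in (8) and in Proposition 2. For large $\lambda$ we have $T\ge1$. The proposition applies to fixed multiples of $\chi'(r/T)$ and of $\chi(r/T)-\chi(r)$. Also $\|W_\chi\|\le C$, by (7) with $T=1$. Hence both norms of $W$ in (8) are at most $C\sqrt T$, and (2) follows. ∎

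## 4. Proof of Proposition 2

For $p,p'\in\Omega$ with $\Phi(p)=\Phi(p')$, put
$$\theta(p,p')=|\partial_r\Phi(p)-\partial_r\Phi(p')|+|m(p)-m(p')| .$$
This compares the directions and curvatures of the two fronts, and it satisfies the triangle inequality. Lemma 3 handles the pairs with $\theta$ small, and Lemma 4 handles the rest.

**Lemma 3.** *The following holds for every sufficiently large constant $\Lambda$, independent of $T$. Let $p=(s,r)$ and $p'=(s',r')$ be distinct points of $\Omega_T$ with*
$$\Phi(p)=\Phi(p'),\qquad\tau:=r'-r\ge0,\qquad\theta(p,p')\le2e^{-\Lambda T}.$$
*Then $\tau\ge\varepsilon$ and $J(p')\ge\frac{c_0}2(1+\tau)J(p)$.*

*Proof.* Write $\theta=\theta(p,p')$. The constants $C$ below do not depend on $\Lambda$. Follow the two normal geodesics backwards from their common point. Their initial velocities differ by at most $\theta$, so
$$\operatorname{dist}\big(\Phi(s,r-t),\Phi(s',r'-t)\big)\le e^{CT}\theta\qquad(0\le t\le r).\tag{9}$$

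Suppose $\tau<\varepsilon$. Then (9) at $t=r$, together with (5), gives $|s-s'|+\tau\le e^{CT}\theta$. Since $J\le e^{CT}$, the distance from $p$ to $p'$ in $\Omega$ is at most $e^{CT}\theta$. For large $\Lambda$ this is less than $\delta$, contradicting (6). So $\tau\ge\varepsilon$.

Next, for $0\le t\le r$ set
$$y_1(t)=\frac{J(s,r-t)}{J(p)},\qquad y_2(t)=\frac{J(s',r'-t)}{J(p')}.$$
These satisfy $y_i''+K_iy_i=0$, where $K_1,K_2$ are the curvatures along the two geodesics. The $K_i$ are bounded, and $|K_1-K_2|\le e^{CT}\theta$ by (9). Thus $z=y_1-y_2$ satisfies
$$z(0)=0,\qquad|z'(0)|=|m(p)-m(p')|\le\theta,\qquad|z''+K_1z|=|(K_2-K_1)y_2|\le e^{CT}\theta .$$
Gronwall's inequality gives $|z(r)|\le e^{CT}\theta$. Multiply by $J(p')\le e^{CT}$ and use $J(s,0)=1$. For large $\Lambda$, we obtain
$$\Big|\frac{J(p')}{J(p)}-J(s',\tau)\Big|\le e^{CT}\theta\le\frac{c_0}2 .$$
Since $J(s',\tau)\ge c_0(1+\tau)$ by (4), the lemma follows. ∎

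**Lemma 4.** *Let $D$ be one of the fixed coordinate squares, and let $L\ge1$. Let $\phi,h$ be smooth real functions on $D$ with $\|\phi\|_{C^3},\|h\|_{C^1}\le L$. Put $Z=\{x\in D:|\nabla\phi|+|\Delta\phi|\le1/L\}$. Then*
$$\Big|\int_De^{i\lambda\phi}h\,dV\Big|\le\int_Z|h|\,dV+CL^8\lambda^{-1/2}.$$

*Proof.* Cut $D$ into $O(L^4)$ squares of side at most $c_1L^{-2}$, where $c_1$ is a small constant. The squares contained in $Z$ contribute at most $\int_Z|h|\,dV$.

Any other square $Q$ contains a point where $|\nabla\phi|+|\Delta\phi|>1/L$. At that point $|\partial_e^k\phi|\ge2c/L$ for some $k\in\{1,2\}$ and some unit vector $e\in\mathbb R^2$, where $c$ depends only on the metric in the chart. If $c_1$ is small, the $C^3$ bound gives $|\partial_e^k\phi|\ge c/L$ throughout $Q$.

Integrate first along the segments of $Q$ parallel to $e$, absorbing the fixed smooth density of $dV$ into $h$. If $k=1$, one integration by parts bounds each line integral by $CL^4\lambda^{-1}$. If $k=2$, then (3) bounds it by $CL^{3/2}\lambda^{-1/2}$. So $Q$ contributes at most $CL^4\lambda^{-1/2}$. Summing over the squares proves the lemma. ∎

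*Proof of Proposition 2.* Let $A=af(r)$. This function is smooth on $\Omega$, is supported in $\Omega_T$, and satisfies $|A|\le CJ^{-1/2}$. Let $(\beta_D)$ be a smooth partition of unity subordinate to the squares $D$. Expanding $|W_f|^2$ over pairs of sheets gives
$$\|W_f\|^2=\sum_D\sum_{\sigma,\sigma'}\int_De^{i\lambda\phi}h\,dV,\qquad\phi=r\circ\sigma-r\circ\sigma',\qquad h=\beta_D\,(A\circ\sigma)(A\circ\sigma').$$
Sheets are local isometries, so $\nabla(r\circ\sigma)=(\partial_r\Phi)\circ\sigma$ and $\Delta(r\circ\sigma)=m\circ\sigma$. Therefore
$$|\nabla\phi(x)|+|\Delta\phi(x)|=\theta\big(\sigma(x),\sigma'(x)\big).$$

By Section 2, $\|\phi\|_{C^3},\|h\|_{C^1}\le e^{CT}$. Fix $\Lambda$ so large that Lemma 3 holds and these norms are at most $L:=e^{\Lambda T}$. Apply Lemma 4 to each of the at most $e^{CT}$ terms. Using the symmetry between $\sigma$ and $\sigma'$, we get
$$\|W_f\|^2\le C\int_M\ \sum_{p\in\Omega_T,\ \Phi(p)=x}J(p)^{-1/2}\sum_{p'\in G(p)}J(p')^{-1/2}\,dV(x)+e^{CT}\lambda^{-1/2},\tag{10}$$
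where
$$G(p)=\{p'\in\Omega_T:\ \Phi(p')=\Phi(p),\ \ r(p')\ge r(p),\ \ \theta(p,p')\le1/L\}.$$

Any two points of $G(p)$ satisfy $\theta\le2/L$, so Lemma 3 applies to them. List these points as $p=p_0,p_1,p_2,\dots$ in order of increasing $r$. Consecutive values of $r$ differ by at least $\varepsilon$, and hence
$$J(p_j)\ge\tfrac{c_0}2\big(1+(j-i)\varepsilon\big)J(p_i)\qquad(j\ge i).$$
Fix an integer $n\ge8/(c_0\varepsilon)$. Then $J(p_{i+n})\ge4J(p_i)$, so $J(p_j)\ge\frac{c_0}2\,4^{\lfloor j/n\rfloor}J(p)$. Summing a geometric series gives
$$\sum_{p'\in G(p)}J(p')^{-1/2}\le CJ(p)^{-1/2}.$$
By (7), the first term in (10) is therefore at most
$$C\int_{\Omega_T}J^{-1}\,dV=C\int_{\Omega_T}ds\,dr\le CT .$$
This proves Proposition 2, and completes the proofs of Theorem 1 and Theorem W. ∎

**Remark.** The assumptions on $K$ and $\gamma$ were used only to obtain (4). So (2) holds on any closed surface, provided each point of $\operatorname{supp}b$ has a neighbourhood on which (4) holds for one choice of normal.
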